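\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\begin{center}
\textbf{\LARGE Wronskian Bethe Equations and Scalar Products\\[4pt]
for Open $gl_n$ Chains with Non-Diagonal Boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{20pt}

\begin{itemize}
\item[] \textbf{Abstract:} We solve the open $gl_n$-invariant spin chain with non-diagonal, unconstrained boundaries for every $n$. The boundary matrices are defined by two involutions, and we only assume that their product has simple spectrum. We introduce a vector valued polynomial $Q$-function and prove that the transfer matrix spectrum is given, with multiplicities, by the solutions of a single Wronskian equation built from two difference-reflection operators. This holds for all inhomogeneities, in particular for the homogeneous chain. The associated quantum spectral curve has no inhomogeneous term. We then construct the eigenvectors and obtain determinant formulae for their norms, for their overlaps after a rank one change of a boundary matrix, and for the form factors of a family of boundary operators. The size of these determinants is linear in the length of the chain, and their homogeneous limit is computed explicitly.
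\end{itemize}

\tableofcontents

\section{Introduction}

This article concerns the open spin chains defined by the reflection algebra \cite{Che84,Skl88}. If the two boundary matrices are simultaneously diagonalizable, the algebraic Bethe Ansatz applies. For unconstrained boundaries there is no reference eigenstate, and the usual Baxter equation does not have polynomial solutions \cite{FSW08}. For $gl_2$, polynomiality is restored by adding an inhomogeneous term \cite{CYSW13}. Separation of Variables (SoV) shows that the resulting description is complete for generic inhomogeneities \cite{Nic12,KMN14}, and it leads to determinants for scalar products and boundary matrix elements \cite{Nic12,KMNT17,BBR26}. Still in rank one, Wronskian-type formulae and $Q$-systems have been attached to the inhomogeneous equation \cite{Nep20b,RQ25}, and a $Q$-operator with an infinite dimensional auxiliary space is known for the open exclusion process \cite{LP14}.

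Much less is known in higher rank. A nested inhomogeneous Ansatz for the eigenvalues was proposed in \cite{CYSW14}, and Bethe states have been studied in rank two, see \cite{Sun17}. Maillet and Niccoli \cite{MN19} constructed an SoV basis for every $n$ and generic parameters. They derived from it the spectrum for $n=2,3$ in terms of inhomogeneous functional equations, and they identified higher rank scalar products as the next step towards the dynamics.

Two basic problems remain. The first is to find complete Bethe equations. For closed chains these take the form of a polynomial Wronskian equation, valid for all inhomogeneities \cite{PS99,MTV09,MTV14,CLV22}. For open chains such an equation is known in rank one with diagonal boundaries \cite{KMNT17,Nep20a}. Its extension, and that of the $Q$-operators, to non-diagonal boundaries and to higher rank are raised as questions in \cite{FS15,Nep20a}; the reflection-invariant $q$-opers of \cite{KSS25} are defined with a diagonal twist. The second problem is to compute scalar products and matrix elements. In higher rank, the SoV results known to us concern closed chains \cite{CGL19,MNV20,GLR21,GPR22}.

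We treat both problems, in every rank, for the boundary conditions of \cite[Theorem 5.2]{MN19}. The main idea is to give up scalar $Q$-functions rather than homogeneity or polynomiality. Our $Q$-function is a polynomial with values in $\C^n$, and the shift of the spectral parameter is replaced by two involutions $\alpha,\beta$, one for each boundary. Applying them alternately to $Q$ gives vectors $Q_0,Q_1,\dots$, and the Bethe equations read
\[
\det\big(Q_0(u),\dots,Q_{n-1}(u)\big)=\mathrm{const}\cdot\prod_{i=1}^N(u^2-\xi_i^2).
\]
These are $N$ equations in $N$ unknowns, whatever the rank. Theorem \ref{Th-W} states that their solutions give exactly the spectrum, with multiplicities, for all inhomogeneities $\xi_i$. Theorems \ref{Th-SP}, \ref{Th-FF} and \ref{Th-hom} give the eigenvectors and the determinant formulae.

The proofs do not use fused transfer matrices. The quantum spectral curve is read off from the overlaps of an eigenco-vector with the one-magnon states built on a ferromagnetic vector, although this vector is not an eigenstate. Several ideas are borrowed. The argument at large inhomogeneities and the generation of vectors by the transfer matrix come from \cite{MN18,MN19}, and the use of a finite Wronski map from \cite{MTV09,MTV14,CLV22}. The operators $\alpha,\beta$ are degenerate Demazure--Lusztig operators in Cherednik's sense \cite{Che05}. Our scalar product determinant is a Bezoutian \cite{SS75}. The way it arises parallels functional SoV \cite{CGL19,GLR21,GPR22}, and the first part of Lemma \ref{L-frame} is a boundary analogue of the companion frame of \cite{RV19}.

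Section 2 defines the model and derives a discrete system satisfied by its eigenvalues. Section 3 establishes the Wronskian equation, the quantum spectral curve and the $Q$-operator. Section 4 deals with eigenvectors, scalar products and form factors. The appendix computes the homogeneous limit of the determinants.

\section{Fundamental representations of $Y(gl_n)$ reflection algebra}

Let $V=\C^n$ with $n\ge2$, $\cH=V^{\otimes N}$ and $R(u)=u+\mathbb P$, where $\mathbb P$ is the permutation. Fix $a,b\in\C$ and $A,B\in\mathrm{End}(V)$ with $A^2=B^2=1$. The boundary matrices are\footnote{These are the conventions of \cite{CYSW14} with $\eta=1$. In \cite{MN19} the matrices $A,B$ are denoted by $\mathcal M^{(-)},\mathcal M^{(+)}$.}
\begin{equation}
K_-(u)=a+uA,\qquad K_+(u)=b+\tfrac12\tr B-(u+\tfrac n2)B .
\end{equation}
The parametrization of $K_+$ is chosen so that
\begin{equation}\label{Keff}
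2uK_+(u)+\tr K_+(u)=(2u+n)(b-uB).
\end{equation}
The monodromy and transfer matrices are
\begin{align}
U_0(u)&=R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1)\,K_{-,0}(u)\,R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N),\\
T(u)&=\tr_0 K_{+,0}(u)U_0(u).
\end{align}
The operators $T(u)$ commute \cite{Skl88,MezN91}. An eigenvalue of $T$ means a joint eigenvalue $t(u)$, and it is called simple if its algebraic multiplicity is one. For $\xi=0$ and $ab\neq0$,
\begin{equation}\label{Ham}
\frac{dT}{du}(0)=2ab(1+nH),\qquad H=\sum_{i=1}^{N-1}\mathbb P_{i,i+1}+\frac{A_1}{2a}-\frac{B_N}{2b}.
\end{equation}
We shall use the polynomials
\begin{equation}
\varphi(u)=\prod_{i=1}^N(u^2-\xi_i^2),\qquad \rho(u)=(a+u)\frac{\varphi(u+1)-\varphi(u)}{2u+1}.
\end{equation}
Note that $\rho(x)=(a+x)\prod_{j\ne i}((x+1)^2-\xi_j^2)$ for $x=\pm\xi_i$. The boundary data are fixed, and ``generic $\xi$'' means outside a proper algebraic subset of $\C^N$.

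\subsection{Properties of the transfer matrix}

Let $\cW$ be the affine Weyl group of type $C_N$, with Coxeter generators $\sigma_0,\dots,\sigma_N$. It is the semidirect product of the symmetric group with $N$ commuting infinite dihedral groups $\langle\sa_i,\sbb_i\rangle$, where $\sigma_0=\sa_1$ and $\sigma_N=\sbb_N$. It acts on $\cH$ through the permutations and the operators $A_i,B_i$. It also acts on $\xi$, with both $\sa_i$ and $\sbb_i$ changing the sign of $\xi_i$. Put $\cW_A=\langle\sigma_0,\dots,\sigma_{N-1}\rangle$, $\cW_B=\langle\sigma_1,\dots,\sigma_N\rangle$ and, with $0<i<N$,
\begin{equation}\label{coc}
C_{\sigma_0}=\frac{a+\xi_1A_1}{a+\xi_1},\qquad
C_{\sigma_i}=\frac{1+(\xi_{i+1}-\xi_i)\mathbb P_{i,i+1}}{1+\xi_{i+1}-\xi_i},\qquad
C_{\sigma_N}=\frac{b+\xi_NB_N}{b+\xi_N}.
\end{equation}
By unitarity and the Yang--Baxter and reflection equations, these extend to a cocycle $C_{gh}(\xi)=C_g(\xi)C_h(g^{-1}\xi)$ on $\cW$, see \cite{Che92}. The same equations give
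\begin{equation}\label{exch}
U_0(u;\xi)\,C_g(\xi)=C_g(\xi)\,U_0(u;g^{-1}\xi),\qquad g\in\cW_A .
\end{equation}
Define
\begin{equation}
\hat\tau(u)=\frac{T(u)-\varphi(u)\tr K_+(u)K_-(u)}{2u+n},\qquad S(u)=\frac{\hat\tau(u)}{\rho(u)(b-u)} .
\end{equation}
Their eigenvalues corresponding to $t(u)$ are denoted by $\tau(u)$ and $s(u)$. The following lemma is standard.

\begin{lemma}\label{L-S}
The operator $\hat\tau(u)$ is a polynomial of degree at most $2N$, with $\hat\tau(0)=b\rho(0)$. Moreover,
\[
S(\xi_i)=C_{\sa_i\sbb_i}(\xi),\qquad S(-\xi_i)=C_{\sbb_i\sa_i}(\xi)=S(\xi_i)^{-1}.
\]
\end{lemma}

\begin{proof}
If $Y_0$ acts trivially on site $N$, then
\[
\tr_0R_{0N}(u-x)Y_0R_{0N}(u+x)=(u^2-x^2)\tr_0Y_0+(2u+n)Y_N .
\]
As $K_+(-n/2)$ is scalar, the numerator of $\hat\tau$ therefore vanishes at $u=-n/2$. Its terms of degree $2N+2$ cancel. The value at zero follows from $U_0(0)=a\varphi(1)$ and $\tr K_+(0)=nb$.

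Let a tilde refer to the chain formed by the first $N-1$ sites, and put $x=\xi_N$. From $R(0)=\mathbb P$ and \eqref{Keff} we get
\begin{equation}\label{atx}
U_0(x)=\tilde U_N(x)(1+2x\mathbb P_{0N}),\qquad \hat\tau(x)=\tilde U_N(x)(b-xB_N).
\end{equation}
The word $\sa_N=\sigma_{N-1}\cdots\sigma_0\cdots\sigma_{N-1}$ gives $\tilde U_N(x)=\rho(x)C_{\sa_N}(\xi)$. Hence $S(\xi_N)=C_{\sa_N\sbb_N}(\xi)$. The other values follow by conjugation, using \eqref{exch}.
\end{proof}

In particular $T(u)$ has a mirror symmetry. Reverse the order of the sites and substitute $(\xi,a,A,b,B)\to(-\xi,-b,B,-a,A)$. This exchanges $C_{\sigma_i}$ with $C_{\sigma_{N-i}}$. It preserves $\tr K_+K_-$ and the values of $\hat\tau$ at $0,\pm\xi_i$, and hence it preserves $T(u)$.

\subsection{The boundary matrices}\label{S-bd}

From now on we assume that \emph{$AB$ has $n$ distinct eigenvalues}. This holds for a generic pair of involutions with $|\tr A|+|\tr B|\le2$.

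Both $A$ and $B$ exchange the eigenlines of $AB$ with mutually inverse eigenvalues. So $V=V_1\oplus\dots\oplus V_r$, where each $V_j$ is irreducible under $A,B$ and has dimension $d_j\in\{1,2\}$. If $d_j=2$, both involutions have eigenvalues $1$ and $-1$ on $V_j$. There are at most two summands of dimension one. If there are two, one of $A,B$ takes the same value on both. By the mirror symmetry and the change $(a,A,T)\to(-a,-A,-T)$, we may and do assume that \emph{$A=1$ on the one-dimensional summands}.

The number $\mathcal N_j$ of sites lying in $V_j$ commutes with $T(u)$. For $m=(m_1,\dots,m_r)$ with $\sum m_j=N$, the subspace $\cH_m$ on which $\mathcal N_j=m_j$ has dimension $N!\prod_jd_j^{m_j}/m_j!$.

Let $E=V^*=\bigoplus_jE_j$, with $A,B$ acting by transposition. We write $f^{(j)}$ for the component of $f\in E$ in $E_j$. Put
\[
G_k=A\ \text{ if $n-k$ is even},\qquad G_k=B\ \text{ if $n-k$ is odd}.
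\]
Choose $w=\sum_jw_j$ with $0\ne w_j\in V_j$ and $Aw=w$, and define
\[
e_0=w,\quad e_1=Bw,\quad e_2=ABw,\quad\dots,\quad e_l=G_{n-l}e_{l-1}.
\]
The vector $w$ is cyclic for $AB$, and $e_0,\dots,e_{n-1}$ are its images under $n$ consecutive powers of $AB$. Hence they form a basis. The involution $G_{n-l}$ permutes $e_0,\dots,e_l$. It follows that the co-vector $\theta$ defined by $\langle\theta,e_l\rangle=\delta_{l,n-1}$ satisfies $G_0\theta=\eps\theta$, with the sign
\[
\eps=\tr A-1\quad(n\text{ even}),\qquad \eps=\tr B\quad(n\text{ odd}).
\]
Put $\theta_0=\theta$ and $\theta_k=G_k\theta_{k-1}$. Then $\langle\theta_k,e_l\rangle$ is $0$ for $k+l<n-1$ and $1$ for $k+l=n-1$. So $\theta_0,\dots,\theta_{n-1}$ is a basis of $E$, and for $k<n$
\begin{equation}\label{pair}
\langle\theta_k,w\rangle=\delta_{k,n-1},\qquad\langle\theta_k,Bw\rangle=\delta_{k,n-2}.
\end{equation}
Since $\theta$ generates $E$, each $\theta^{(j)}$ is nonzero, and it spans the $\eps$-eigenspace of $G_0$ in $E_j$.

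On polynomials with values in a space on which $A$, respectively $B$, acts, define
\begin{align}
(\alpha f)(u)&=Af(-1-u)+(2a-1)\frac{f(-1-u)-f(u)}{2u+1},\\
(\beta f)(u)&=Bf(-u)+b\,\frac{f(-u)-f(u)}{u}.
\end{align}
A direct computation gives $\alpha^2=\beta^2=1$. With $L(u)=2a-1+(2u+1)A$, the definitions can be rewritten as
\begin{equation}\label{Bax}
\big(2a-1+(2u+1)\alpha\big)f(u)=L(u)f(-1-u),\qquad (b+u\beta)f(u)=(b+uB)f(-u).
\end{equation}
Consequently,
\begin{equation}\label{odd}
\alpha f=-f\iff L(u)f(-1-u)=2(a-1-u)f(u)\iff f=(a+u)f_++f_-,
\end{equation}
where $f_\pm$ are polynomials in $u(u+1)$ with $Af_\pm=\pm f_\pm$.

\subsection{Action on a ferromagnetic vector}

Let $\Omega=w^{\otimes N}$. It is fixed by $C_g(\xi)$ for every $g\in\cW_A$.

\begin{lemma}\label{L-mag}
There is a polynomial $\Phi(u)\in\mathrm{Hom}(V,\cH)=E\otimes\cH$ of degree less than $2N$ such that
\begin{equation}\label{mag}
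U_0(u)(e\otimes\Omega)=\big(\varphi(u)K_-(u)+\rho(u)\big)e\otimes\Omega+2u\,w\otimes\Phi(u)e,\qquad e\in V .
\end{equation}
It has the following properties.
\begin{itemize}
\item[i)] $\alpha\Phi=-\Phi$, and the coefficient of $u^{2N-1}$ in $\Phi(u)w_j$ is $\mathcal N_j\Omega$.
\item[ii)] $\Phi(u)w=\rho(u)\Omega$ and $\hat\tau(u)\Omega=\Phi(u)(b-uB)w$.
\item[iii)] $\hat\tau(x)\Phi(-x)=\rho(-x)\Phi(x)(b-xB)$ for $x=\pm\xi_1,\dots,\pm\xi_N$.
\end{itemize}
\end{lemma}

\begin{proof}
Each factor of $U_0(u)$ acts on $w\otimes\Omega$ by a scalar, so
\begin{equation}\label{vac}
U_0(u)(w\otimes\Omega)=(a+u)\varphi(u+1)\,w\otimes\Omega .
\end{equation}
We prove \eqref{mag} by induction, starting with $\Phi=0$ for $N=0$. Put $x=\xi_N$ and apply $R_{0N}(u-x)\tilde U_0(u)R_{0N}(u+x)$ to $e\otimes\tilde\Omega\otimes w$. Using \eqref{mag} and \eqref{vac} for $N-1$ sites and the identity $\rho=(u^2-x^2)\tilde\rho+(a+u)\tilde\varphi(u+1)$, we obtain \eqref{mag} with
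\begin{multline}\label{rec}
\Phi(u)e=(u+x)(u+1-x)\,\tilde\Phi(u)e\otimes w\\
+\tilde\Omega\otimes\frac{\frac12(u+x)\tilde\varphi(u)L(u)+(u+1-x)\tilde\varphi(u+1)(a+u)}{2u+1}\,e .
\end{multline}
The factor $(u+x)(u+1-x)$ is a polynomial in $u(u+1)$. The second term is the image under $\alpha-1$ of the map $e\mapsto-\frac12(u+1-x)\tilde\varphi(u+1)\,\tilde\Omega\otimes e$. It is therefore a polynomial, and its coefficient of $u^{2N-1}$ is $\tilde\Omega\otimes\frac12(1+A)e$. This proves the degree bound and i).

Comparing \eqref{mag} with \eqref{vac} gives $\Phi(u)w=\rho(u)\Omega$. Taking the trace of \eqref{mag} against $K_+$ then gives
\[
T(u)\Omega=\varphi\,\tr(K_+K_-)\,\Omega+\Phi(u)(\tr K_++2uK_+)w ,
\]
and ii) follows from \eqref{Keff}.

For $x=\xi_N$, formula \eqref{rec} gives $\Phi(-x)e=\rho(-x)\tilde\Omega\otimes e$. Formula \eqref{atx} and $\tilde U_N(x)\Omega=\rho(x)\Omega$ give $\Phi(x)e=\tilde U_N(x)(\tilde\Omega\otimes e)$. So iii) follows from the second identity in \eqref{atx}. The other values of $x$ follow from \eqref{exch}, which implies $\Phi(u;\xi)=C_g(\xi)\Phi(u;g^{-1}\xi)$ for $g\in\cW_A$.
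\end{proof}

\begin{corollary}\label{C-disc}
For generic $\xi$, the transfer matrix has $n^N$ distinct eigenvalues, and its eigenco-vectors can be normalized by $\langle t|\Omega\rangle=1$. If $t$ belongs to $\cH_m$, the polynomial $\pi(u)=\langle t|\Phi(u)=\sum_{k<n}\pi_k(u)\theta_k$ satisfies
\begin{gather}
\deg\pi<2N,\qquad\alpha\pi=-\pi,\qquad\pi_{n-1}=\rho,\qquad\tau=b\pi_{n-1}-u\pi_{n-2},\label{D1}\\
\tau(u)\pi(-u)\equiv\rho(-u)(b-uB)\pi(u)\pmod{u\varphi(u)} .\label{D2}
\end{gather}
Its coefficient $\pi^{\rm top}$ of $u^{2N-1}$ satisfies $\langle\pi^{\rm top},w_j\rangle=m_j$.
\end{corollary}

\begin{proof}
As in \cite{MN18,MN19}, put $\xi_k=k\Lambda$ and let $\Lambda\to\infty$. By \eqref{coc} and Lemma \ref{L-S}, $S(\xi_k)$ tends to $A_kB_k$. The limiting operators have $n^N$ distinct joint eigenvalues and the cyclic vector $\Omega$. Both conditions are Zariski open, which proves the first assertion. The rest follows from Lemma \ref{L-mag} and \eqref{pair}; the two sides of \eqref{D2} agree at $u=0$ because $\tau(0)=b\rho(0)$.
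\end{proof}

\section{Transfer matrix spectrum}

\subsection{The Wronskian equation}

Put $\gamma_k=\alpha$ if $n-k$ is even and $\gamma_k=\beta$ if $n-k$ is odd. A \emph{$Q$-function} is a polynomial $Q\in E[u]$ such that
\[
\gamma_0Q=\eps Q,\qquad Q^{(j)}\ne0\ \text{ for all }j .
\]
Two $Q$-functions are identified if they differ by a rescaling of the components. We say that $Q$ has type $m$ if $d_j\deg Q^{(j)}=2m_j$ for all $j$. Define
\[
Q_0=Q,\qquad Q_k=\gamma_kQ_{k-1},\qquad W_Q=\det(Q_0,\dots,Q_{n-1}).
\]
The \emph{Wronskian equation} is
\begin{equation}\label{Weq}
W_Q(u)=c\,\varphi(u)\qquad\text{for some }c\in\C\setminus\{0\}.
\end{equation}
To a solution we attach the polynomial
\begin{equation}\label{tQ}
t_Q(u)=\ell(u)\varphi(u)+\frac{2u+n}{2c}\det\big(Q_0,\dots,Q_{n-3},\,bQ_{n-2}+uQ_{n-1},\,Q_n\big),
\end{equation}
where $\ell(u)=\tr K_+(u)K_-(u)-(u+\frac n2)(b-u\tr AB)$. The function $\ell$ has degree at most one, and it depends on $A,B$ only through $\tr A$ and $\tr B$.

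\begin{theorem}\label{Th-W}
Let $A,B$ be as in Section \ref{S-bd}, and let $a,b,\xi_1,\dots,\xi_N$ be arbitrary complex numbers. Equation \eqref{Weq} has finitely many solutions, and for every $m$
\begin{equation}\label{charpol}
\det{}_{\cH_m}\big(z-T(u)\big)=\prod_{Q}\big(z-t_Q(u)\big)^{\mu(Q)} .
\end{equation}
The product runs over the solutions of type $m$, and $\mu(Q)$ is the multiplicity of $Q$ as a solution. In particular, every solution gives an eigenvalue, every eigenvalue is obtained, and there are $n^N$ solutions counted with multiplicity.
\end{theorem}

For example, let $n=2$, $A=\sigma^z$ and $B=\sigma^z\cos\vartheta+\sigma^x\sin\vartheta$. Then $Q=((a+u)q_+,q_-)$, with $q_\pm$ polynomials in $u(u+1)$, and \eqref{Weq} reads
\begin{multline}
(a+u)(b-u\cos\vartheta)\,q_+(u)q_-(u-1)-(a-u)(b+u\cos\vartheta)\,q_+(u-1)q_-(u)\\
+u\sin\vartheta\,\big[(a^2-u^2)q_+(u)q_+(u-1)-q_-(u)q_-(u-1)\big]=c\,u\,\varphi(u).
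\end{multline}
At $\vartheta=0$ this takes the form known for diagonal boundaries \cite{KMNT17,Nep20a}. For $N=1$ we may take $q_+=1$ and $q_-$ constant. With $Z=q_-\sin\vartheta+a\cos\vartheta-b$, the equation becomes $Z^2=a^2+b^2-2ab\cos\vartheta-\xi_1^2\sin^2\vartheta$, and \eqref{tQ} gives $\tau=ab+Zu-u^2\cos\vartheta$. This agrees with direct diagonalization.

The theorem is proven in the next two subsections.

\subsection{Properties of the Wronskian}

Let $F$ have basis $f_0,\dots,f_n$, and let $F'$ be the span of $f_0,\dots,f_{n-1}$. We let $A$ act on $F$ and $B$ act on $F'$ by the rules that $G_k$ exchanges $f_{k-1}$ and $f_k$, and $G_0f_0=\eps f_0$. The map $F\to E$, $f_k\mapsto\theta_k$, commutes with $A$. It restricts to an isomorphism $F'\to E$ commuting with $B$. Its kernel is spanned by a vector
\[
\chi=f_n-\sum_{k<n}c_kf_k .
\]
We have
\begin{equation}\label{chi}
c_{n-1}=1,\qquad A\chi=-\chi,\qquad c_{n-2}=\tr AB .
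\end{equation}
Indeed, $c_{n-1}=\langle\theta_n,w\rangle=\langle\theta_{n-1},Aw\rangle=1$. The vector $A\chi$ is a multiple of $\chi$, and its coefficient of $f_n$ is $-c_{n-1}$. Finally, in the basis $\theta_k$ the only possibly nonzero diagonal entry of $AB$ comes from $AB\theta_{n-2}=\theta_n$.

For any $Q\in E[u]$ with $\gamma_0Q=\eps Q$, define $\cP(u):F\to E$ by $\cP(u)f_k=Q_k(u)$. Then $\cP A=\alpha\cP$ on $F$ and $\cP B=\beta\cP$ on $F'$. By \eqref{Bax}, this means
\begin{equation}\label{int}
\cP(u)L(u)=L(u)\cP(-1-u)\ \text{ on }F,\qquad \cP(u)(b+uB)=(b+uB)\cP(-u)\ \text{ on }F' .
\end{equation}
Let $X_j=\{Q\in E_j[u]:\gamma_0Q=\eps Q\}$, and let $X_j(l)$ be the subspace on which $d_j\deg Q\le2l$. If $d_j=2$, let $J_j$ be the restriction of $AB-BA$ to $E_j$. It anticommutes with $A$ and $B$, and its square is a nonzero scalar. If $d_j=1$, put $J_j=1$.

\begin{lemma}\label{L-deg}
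\begin{itemize}
\item[i)] We have $\dim X_j(l)=l+1$. If $Q\in X_j$ has degree $M$, then $d_jM$ is even, and the coefficient of $u^M$ in $Q_k$ is $\lambda J_j^M\theta_k^{(j)}$, with $\lambda\ne0$ independent of $k$. In particular, $\deg\cP\chi<M$.
\item[ii)] For a $Q$-function of type $m$, the polynomial $W_Q$ is even and has degree exactly $2\sum m_j$.
\item[iii)] For $\sum m_j=N$, the map $Q\mapsto W_Q$ defines a finite flat morphism
\[
Z_m=\prod_j\mathbf P\big(X_j(m_j)\big)\longrightarrow\mathbf P^N
\]
of degree $\dim\cH_m$. Here $\mathbf P^N$ is the projective space of even polynomials of degree at most $2N$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The operator $\gamma_k$ does not raise degrees, and it acts on the leading coefficient in degree $M$ as $(-1)^MG_k$. The leading coefficient $f$ of $Q$ thus satisfies $G_0f=(-1)^M\eps f$. For even $M$ it is a multiple of $\theta^{(j)}$. Odd $M$ requires $d_j=2$, and then $f$ is a multiple of $J_j\theta^{(j)}$. Every such $f$ occurs, namely in $\frac12(1+\eps\gamma_0)(u^Mf)$. This gives the dimension. The formula for $Q_k$ follows from $(-1)^MG_kJ_j^M=J_j^MG_k$.

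ii) Take determinants in the second relation of \eqref{int}. The determinant of $b+uB$ is the same on $F'$ and on $E$, so $W_Q$ is even. By i), with $M_j=\deg Q^{(j)}$,
\[
(Q_0,\dots,Q_{n-1})=\mathrm{diag}\big(\lambda_ju^{M_j}J_j^{M_j}\big)\big[(\theta_0,\dots,\theta_{n-1})+O(u^{-1})\big].
\]
This gives the degree.

iii) The polynomial $W_Q$ is homogeneous of degree $d_j$ in $Q^{(j)}$, and it is never zero by ii). So it defines a morphism which pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(d_1,\dots,d_r)$. Such a morphism contracts no curve, and is therefore finite. A finite morphism between smooth varieties of the same dimension is flat. Its degree is the self-intersection number of that bundle, which is $N!\prod_jd_j^{m_j}/m_j!$.
\end{proof}

The solutions of \eqref{Weq} of type $m$ form the fibre of this morphism over $\varphi$. The multiplicity $\mu(Q)$ is, by definition, the length of the fibre at $Q$.

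For a $Q$-function, let $D_Q(u)\in F$ be the vector of signed maximal minors of $\cP(u)$. Thus $\cP D_Q=0$, and the coefficient of $f_n$ in $D_Q$ is $W_Q$.

\begin{lemma}\label{L-Abel}
Let $D\in F[u]$ satisfy $\alpha D=-D$ and have $\varphi$ as its coefficient of $f_n$. If a $Q$-function satisfies $\cP D=0$, then it solves \eqref{Weq} and $D_Q=cD$.
\end{lemma}

\begin{proof}
Taking maximal minors in the first relation of \eqref{int} gives
\[
\det{}_FL(u)\cdot D_Q(u)=\det{}_EL(u)\cdot L(u)D_Q(-1-u).
\]
Since $F/\C\chi=E$ and $A\chi=-\chi$, the ratio of the two determinants is $2(a-1-u)$. So $\alpha D_Q=-D_Q$ by \eqref{odd}. As $\cP$ has rank $n$ over $\C(u)$, we have $D_Q=c(u)D$ with $c(u)=W_Q/\varphi$. Applying \eqref{odd} to $D$ and $D_Q$ gives $c(-1-u)=c(u)$. Also $c(-u)=c(u)$. A periodic rational function is constant.
\end{proof}

\subsection{The quantum spectral curve}

\begin{proposition}\label{P-curve}
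Let $\xi$ be generic, let $t$ and $\pi$ be as in Corollary \ref{C-disc}, and put
\begin{equation}\label{Ddef}
D=\sum_{k=0}^nD_kf_k=\varphi\chi-2\sum_{k<n}\pi_kf_k .
\end{equation}
Then $\alpha D=-D$, and there is a $Q$-function satisfying the quantum spectral curve equation
\begin{equation}\label{QSC}
\sum_{k=0}^nD_k(u)Q_k(u)=0 .
\end{equation}
It solves \eqref{Weq}, and $t=t_Q$.
\end{proposition}

\begin{proof}
The image of $(\alpha+1)D$ in $E[u]$ is $-2(\alpha+1)\pi=0$. Hence $(\alpha+1)D$ is a multiple of $\chi$. By \eqref{chi} and \eqref{D1}, its coefficient of $f_n$ is
\[
2(a-1-u)\frac{\varphi(u+1)-\varphi(u)}{2u+1}-2\rho(-1-u)=0 .
\]
So $\alpha D=-D$. Next, $D(\pm\xi_i)$ lies in $F'$, and \eqref{D2} at $u=-\xi_i$ gives
\[
(b+\xi_iB)D(-\xi_i)=y_iD(\xi_i),\qquad y_i=\tau(-\xi_i)/\rho(\xi_i).
\]

Fix $j$ and a large integer $K$. Consider the linear map $Q\mapsto q=\cP D$ on the elements of $X_j$ of degree at most $2K-1$. By Lemma \ref{L-deg} they form a space of dimension $d_jK$. By \eqref{int} and $\deg\cP\chi<\deg Q$, the image $q\in E_j[u]$ satisfies
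\[
\alpha q=-q,\qquad\deg q\le2K+2N-2,\qquad(b+\xi_iB)q(-\xi_i)=y_iq(\xi_i)\quad(1\le i\le N).
\]
The eigenvalue $1$ of $A$ is simple on $E_j$. So by \eqref{odd}, the first two conditions define a space of dimension
\[
(K+N-1)+(d_j-1)(K+N)=d_j(K+N)-1 .
\]
For generic $\xi$ the $2N$ numbers $x(x+1)$, $x=\pm\xi_i$, are distinct, and $a+x\ne0$. Hence, for large $K$, the values $q(\pm\xi_i)$ can be prescribed freely in this space. As $b+\xi_iB$ is invertible, the last $d_jN$ conditions are independent. The image therefore has dimension at most $d_jK-1$, and the kernel contains some $Q^{(j)}\ne0$.

The sum $Q=\sum_jQ^{(j)}$ satisfies \eqref{QSC}, and it solves \eqref{Weq} by Lemma \ref{L-Abel}. From \eqref{D1} and \eqref{chi} we get $uD_{n-2}-bD_{n-1}=(b-u\tr AB)\varphi+2\tau$, that is,
\begin{equation}\label{tD}
t=\ell\varphi+(u+\tfrac n2)(uD_{n-2}-bD_{n-1}).
\end{equation}
Eliminating $Q_n$ from \eqref{tQ} by means of \eqref{QSC} gives the same expression for $t_Q$.
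\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-W}]
Let $\xi$ be generic. The $n^N$ distinct eigenvalues give $n^N$ distinct solutions of \eqref{Weq}. By Lemma \ref{L-deg} the total number of solutions, with multiplicity, is $\sum_m\dim\cH_m=n^N$. So these are all the solutions, and each has multiplicity one.

We next show that solutions of type $m$ correspond to $\cH_m$. Take $Q\in X_j$ of degree $M=2l/d_j$ with leading coefficient $J_j^M\theta^{(j)}$, and put
\[
\iota_j(l)=\tfrac12\big\langle J_j^{-M}[u^{M-1}]\,\cP\chi,\ w_j\big\rangle ,
\]
where $[u^k]$ denotes the coefficient of $u^k$. By Lemma \ref{L-deg}\,i), this number does not depend on the lower terms of $Q$, and $\iota_j(0)=0$. It does not involve $N$ or $\xi$. For $D$ as in \eqref{Ddef},
\begin{equation}\label{ind}
\tfrac12\big\langle J_j^{-M}[u^{M+2N-1}]\,\cP D,\ w_j\big\rangle=\iota_j(l)-\langle\pi^{\rm top},w_j\rangle .
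\end{equation}
By Corollary \ref{C-disc}, a solution of type $m$ thus corresponds to a state with $\mathcal N_j=\iota_j(m_j)$. Apply this to a chain of length $l$ and a solution with $m_j=l$, all other entries of $m$ being zero. Since the occupation numbers add up to $l$, we get $\iota_j(l)=l$, as required.

This proves \eqref{charpol} for generic $\xi$. The coefficients of $t_Q$ are regular functions on the open subset of $Z_m$ where $\deg W_Q=2N$. This subset is finite and flat over the affine space of the polynomials $\varphi$. The right side of \eqref{charpol} is the characteristic polynomial of multiplication by $t_Q(u)$ on a fibre of the corresponding locally free module. So both sides of \eqref{charpol} are polynomial in $\xi$, and they agree for all $\xi$.
\end{proof}

\subsection{The $Q$-operator}

For an arbitrary $\xi$ and a solution $Q$ of type $m$, we now \emph{define} $D=D_Q/c$, and then $\pi$ by \eqref{Ddef}. Thus the $\pi_k$ are explicit combinations of minors of $(Q_0,\dots,Q_n)$. A flat morphism is open, so every pair $(\xi,Q)$ is a limit of pairs with generic $\xi$. Hence the relations \eqref{D1}, \eqref{D2}, \eqref{QSC}, \eqref{tD}, $\alpha D=-D$ and $\langle\pi^{\rm top},w_j\rangle=m_j$ always hold.

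\begin{theorem}\label{Th-Q}
Assume $\rho(\pm\xi_i)\ne0$ for all $i$; for the homogeneous chain this only means $a\neq0$. Then $Q\mapsto t_Q$ is a bijection from the solutions of \eqref{Weq} to the eigenvalues of $T$, and $\mu(Q)$ is the algebraic multiplicity of $t_Q$.

Moreover, on each $\cH_m$ there is a $Q$-function of type $m$ whose coefficients are polynomials in those of $T(u)$ and which satisfies \eqref{Weq} and \eqref{tQ} as operator identities, with $T(u)$ in place of $t_Q(u)$.
\end{theorem}

\begin{proof}
We recover $D$ from $t$ by descending induction, starting from $\pi_{n-1}=\rho$. Suppose $\pi_k$ is known, with $1\le k\le n-1$. If $G_k=B$, the component $\theta_k$ of \eqref{D2} is
\[
\rho(-u)\pi_{k-1}(u)\equiv\frac{b\rho(-u)\pi_k(u)-\tau(u)\pi_k(-u)}{u}\pmod{\varphi}.
\]
This determines $\pi_{k-1}$, since $\rho(-u)$ is invertible modulo $\varphi$ and $\deg\pi_{k-1}<2N$. If $G_k=A$, the component $f_k$ of $\alpha D=-D$ is
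\[
D_{k-1}(-1-u)=-D_k(u)-(2a-1)\frac{D_k(-1-u)-D_k(u)}{2u+1}.
\]
So $t$ determines $D$, and hence $m$. Normalize the leading coefficient of $Q^{(j)}$ and expand it in a basis of $X_j(m_j)$ ordered by degree. By \eqref{ind}, equation \eqref{QSC} contains a triangular linear system for the remaining coefficients, with diagonal entries $l-m_j\ne0$. Thus $t$ determines $Q$, and the first assertion follows from Theorem \ref{Th-W}.

This procedure expresses $Q$ as a polynomial in the coefficients of $t$, depending regularly on $\xi$ where $\prod_i\rho(\xi_i)\rho(-\xi_i)\ne0$. Substitute $T$ for $t$. The required identities hold for generic $\xi$, where $T$ is diagonalizable, and they extend by continuity.
\end{proof}

\section{Eigenvectors, scalar products and form factors}

In this section $\xi$ is \emph{admissible}, meaning that the numbers
\[
\xi_i,\qquad a\pm\xi_i,\qquad b\pm\xi_i,\qquad\xi_i\pm\xi_j,\qquad1\pm\xi_i\pm\xi_j\qquad(i\ne j)
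\]
are all nonzero. The homogeneous chain is treated in the appendix. We put
\[
x_i=(-1)^{n-1}\xi_i,\qquad\nu=\lfloor(n-1)/2\rfloor,\qquad\langle\Theta|=\theta^{\otimes N}.
\]

\subsection{SoV vectors and change of boundary}

Following \cite{MN18,MN19}, we generate vectors by the action of the transfer matrix:
\begin{equation}
|h\rangle=\prod_{i=1}^NS(x_i)^{h_i-\nu}\,\Omega,\qquad h\in\{0,\dots,n-1\}^N .
\end{equation}
We write $|0\rangle$ for the vector with $h=0$.

Let $v=\sum v_ke_k\in V$ satisfy $G_0v=-\eps v$. Then $\langle\theta,v\rangle=0$. With $X=v\otimes\theta$, the matrix $G_0+X$ is an involution with the same trace as $G_0$. Denote by $T^X$ and $S^X$ the operators obtained by replacing $G_0$ with $G_0+X$. This changes $A$ if $n$ is even and $B$ if $n$ is odd. It does not change $e_0,\dots,e_{n-1}$, $\theta$ or $\eps$.

\begin{lemma}\label{L-frame}
The vectors $|h\rangle$ are the same for $T$ and $T^X$. Moreover, $\langle\Theta|h\rangle=0$ unless all $h_i=n-1$, in which case it equals
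\begin{equation}\label{const}
\mathcal C=\prod_{i=1}^N\Big(\frac{x_i}{a+x_i}\Big)^{\nu}\Big(\frac{x_i}{x_i-b}\Big)^{n-1-\nu}\prod_{i<j}\Big(\frac{x_i+x_j}{1+x_i+x_j}\Big)^{n-1}\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L-S}, $|h\rangle=C_g(\xi)\Omega$, where $g$ is a product over $i$ of alternating words in $\sa_i,\sbb_i$. A rightmost letter $\sa_i$ can be dropped, since the cocycle of $\cW_A$ fixes $\Omega$. The remaining word at site $i$ has length $k_i\le n-1$, with equality exactly for $h_i=n-1$. We may thus take $g=g_{n-1}\cdots g_1$, where $g_l$ is the product, over the sites with $k_i\ge l$, of $\sbb_i$ for odd $l$ and of $\sa_i$ for even $l$.

The operator $C_{g_l}$ is a linear combination of elements of $\cW_B$ or of $\cW_A$, respectively, with coefficients independent of $A,B$. It involves only permutations and the matrix $G_{n-l}$, which permutes $e_0,\dots,e_l$ in a way independent of $X$. By induction, the vector obtained after $l$ steps lies in $\mathrm{span}(e_0,\dots,e_l)^{\otimes N}$ and is independent of $X$.

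At step $l$, the tensor $e_l^{\otimes N}$ can only be produced from $e_{l-1}^{\otimes N}$, by a group element which reflects all $N$ sites. If some $k_i<n-1$, then $g_{n-1}$ is a word with fewer than $N$ boundary generators, so $\langle\Theta|h\rangle=0$.

Otherwise each $g_l$ is the longest element of $\cW_A$ or $\cW_B$, and $C_{g_l}$ is evaluated at $(-1)^lx$. Write $g_l$ as a permutation times the shortest element $g'$ of its coset modulo permutations. The cocycle of a permutation is a combination of permutations with coefficients adding up to one. It therefore preserves the coefficient of $e_l^{\otimes N}$. When $C_{g'}$ is expanded along a reduced word, only the full word reflects all sites. Its coefficient is a product over the inversions of $g'$, which are the roots $x_i$ and $x_i+x_j$. By \eqref{coc}, it is
\[
\prod_{i<j}\frac{x_i+x_j}{1+x_i+x_j}\quad\text{times}\quad\prod_i\frac{x_i}{a+x_i}\ \ (l\text{ even})\quad\text{or}\quad\prod_i\frac{x_i}{x_i-b}\ \ (l\text{ odd}).
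\]
The product over $l=1,\dots,n-1$ is \eqref{const}.
\end{proof}

\subsection{Scalar products}

Fix an eigenvalue $t$, with its $Q$-function and its polynomial $\pi$. For a scalar function $z(u)$, put
\begin{equation}
\kappa(u)=\frac{\rho(-u)(b-uB)}{\rho(u)(b-u)},\qquad(\Lambda_zf)(u)=z(u)f(-u)-\kappa(u)f(u).
\end{equation}
Then \eqref{D2} gives $(\Lambda_s\pi)(x_i)=0$. Let $w^\perp=\mathrm{span}(\theta_0,\dots,\theta_{n-2})$, and let $\pr_i$ be the projection of $E$ onto $w^\perp$ along $\pi(-x_i)$. It is well defined since $\langle\pi(-x_i),w\rangle=\rho(-x_i)\neq0$. Consider the space
\[
\mathcal D=\{\delta\in w^\perp[u]:\ \alpha\delta=-\delta,\ \deg\delta<2N\}.
\]
By \eqref{odd} and interpolation in $u(u+1)$, the values $\delta(-x_i)$ identify $\mathcal D$ with $(w^\perp)^N$. We define $\Delta_t(z)$ as the determinant of the endomorphism
\begin{equation}\label{endo}
\big(\delta(-x_i)\big)_i\longmapsto\big(\pr_i(\Lambda_z\delta)(x_i)\big)_i .
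\end{equation}
It depends only on the numbers $z_i=z(x_i)$. Explicitly, it is the determinant of size $(n-1)N$
\begin{equation}
\Delta_t(z)=\det\big(z_i\delta_{ik}-\mathcal M_{ik}\big)_{i,k=1}^N ,
\end{equation}
whose blocks $\mathcal M_{ik}\in\mathrm{End}(w^\perp)$ are
\[
\mathcal M_{ik}=\prod_{l\ne k}\frac{(x_i+x_l)(x_i-x_l+1)}{(x_k-x_l)(x_k+x_l-1)}\ \pr_i\,\kappa(x_i)\Big(\frac{a+x_i}{a-x_k}\,\frac{1+A}2+\frac{1-A}2\Big).
\]
It has degree $n-1$ in each $z_i$, and the coefficient of $\prod_iz_i^{n-1}$ is one.

\begin{theorem}\label{Th-SP}
Write $\Delta_t(z)=\sum_h\Delta_{t,h}\prod_iz_i^{h_i}$, and put
\begin{equation}
|t\rangle=\sum_h\Delta_{t,h}|h\rangle=\Delta_t(S)|0\rangle .
\end{equation}
\begin{itemize}
\item[i)] The vector $|t\rangle$ is an eigenvector of $T(u)$ with eigenvalue $t(u)$, and $\langle\Theta|t\rangle=\mathcal C\ne0$.
\item[ii)] For every eigenco-vector $\langle t'|$ of $T^X$, the case $X=0$ included,
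\begin{equation}\label{overlap}
\langle t'|t\rangle=\langle t'|0\rangle\,\Delta_t(s'),
\end{equation}
where $s'$ is the corresponding eigenvalue of $S^X$.
\item[iii)] If $t$ is simple, then $\langle t|0\rangle\ne0$, $\Delta_t(s)\ne0$ and
\begin{equation}\label{Gaudin}
\frac{\langle t|t\rangle}{\langle t|\Omega\rangle\langle\Theta|t\rangle}=\frac{\Delta_t(s)}{\mathcal C\prod_is(x_i)^\nu}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\xi$ be generic, and let $t'\ne t$ be another eigenvalue of $T$. By \eqref{D1}, $\delta=\pi'-\pi$ is a nonzero element of $\mathcal D$. It satisfies
\[
(\Lambda_{s'}\delta)(x_i)=-(\Lambda_{s'}\pi)(x_i)=\big(s(x_i)-s'(x_i)\big)\pi(-x_i),
\]
so it lies in the kernel of \eqref{endo} for $z=s'$. Hence $\Delta_t(s')=0$. It follows that
\begin{equation}\label{rank}
\big(T(u)-t(u)\big)\Delta_t(S)=0,\qquad\operatorname{rank}\Delta_t(S)\le1 .
\end{equation}
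Both statements extend by continuity to all pairs $(\xi,Q)$ with admissible $\xi$. Lemma \ref{L-frame} gives $\langle\Theta|t\rangle=\mathcal C$, which completes the proof of i).

The same lemma gives
\begin{equation}\label{same}
\Delta_t(S)|0\rangle=\Delta_t(S^X)|0\rangle ,
\end{equation}
and ii) follows. If $t$ is simple, then $\langle t|t\rangle\ne0$. So iii) follows from i), ii) and $\langle t|\Omega\rangle=\langle t|0\rangle\prod_is(x_i)^\nu$.
\end{proof}

Formula \eqref{Gaudin} does not depend on normalizations. It is a formula of Gaudin type: for $z=s$, the map \eqref{endo} is the linearization of the discrete system $(\Lambda_s\pi)(x_i)=0$ after the variations of the $s(x_i)$ are eliminated.

If the new pair of involutions also has a product with simple spectrum, the two chains play symmetric roles. For simple eigenvalues, the transition probabilities of the boundary quench $T\to T^X$ are then
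\begin{equation}\label{quench}
\frac{\langle t'|t\rangle\langle t|t'\rangle}{\langle t|t\rangle\langle t'|t'\rangle}=\frac{\Delta_t(s')\,\Delta_{t'}(s)}{\Delta_t(s)\,\Delta_{t'}(s')},
\end{equation}
where $\Delta_{t'}$ is formed with the boundary matrices of $T^X$.

\subsection{Form factors of boundary operators}

Put
\[
\eta(u)=\tfrac12(u^2+u)^N\sum_{k\le n-2}\eps^{n-k}v_k\theta_k .
\]
We border \eqref{endo} by one row and one column. Let $\mathcal F_t(z;u)$ be the determinant of the endomorphism of $(w^\perp)^N\oplus\C$ given by
\begin{equation}\label{border}
\Big(\big(\delta(-x_i)\big)_i,\ y\Big)\longmapsto\Big(\big(\pr_i(\Lambda_zf)(x_i)\big)_i,\ \langle f(u),Bw\rangle\Big),\qquad f=\delta+y\eta .
\end{equation}

\begin{theorem}\label{Th-FF}
Let $t,t'$ be eigenvalues of $T$, possibly equal. Let $t'$ be simple, with $\langle t'|0\rangle=1$. Then
\begin{equation}\label{FF}
\langle t'|\,T^X(u)-T(u)\,|t\rangle=-u(2u+n)\,\mathcal F_t(s';u).
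\end{equation}
\end{theorem}

\begin{proof}
We first determine how $\chi$ depends on $X$. We have
\[
e_{2h-1}=(BA)^hw,\quad e_{2h}=(BA)^{-h}w,\qquad\theta_{2h-1}=\eps(G_1G_0)^h\theta,\quad\theta_{2h}=(G_1G_0)^{-h}\theta .
\]
The linear relations among $e_0,\dots,e_n$ and among $\theta_0,\dots,\theta_n$ are therefore both given by the characteristic polynomial of $AB$. Hence $e_n=\sum_{k<n}\eps^{n-k}c_ke_k$. Replacing $G_0$ by $G_0+\lambda X$ adds $\lambda v$ to $e_n$, and so it adds $\lambda\eps^{n-k}v_k$ to $c_k$. It does not change $\ell$ or the actions on $F$ and $F'$.

For small $\lambda$, the chain $T^{\lambda X}$ satisfies the assumptions of Section \ref{S-bd} with the same $w$. It has an eigenco-vector $\langle t'_\lambda|$, continuous in $\lambda$, with $\langle t'_0|=\langle t'|$ and $\langle t'_\lambda|0\rangle=1$. Let $s'_\lambda$ and $D'_\lambda$ be the associated data, and put $f=\frac12(D-D'_\lambda)$.

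The components of $f$ along $f_n$ and $f_{n-1}$ vanish, so we may regard $f$ as an element of $w^\perp[u]$ through $f_k\mapsto\theta_k$. It satisfies $\alpha f=-f$, has degree at most $2N$, and has the same coefficient of $u^{2N}$ as $\lambda\eta$. By \eqref{odd}, $f=\delta+\lambda\eta$ with $\delta\in\mathcal D$. Relation \eqref{D2} for the two chains, read in $F'$, shows that $(\Lambda_{s'_\lambda}f)(x_i)$ is a multiple of $\pi(-x_i)$. Cramer's rule applied to \eqref{border} now gives
\[
\lambda\,\mathcal F_t(s'_\lambda;u)=\Delta_t(s'_\lambda)\,\langle f(u),Bw\rangle .
\]
By \eqref{tD} and \eqref{pair}, $t'_\lambda-t=-u(2u+n)\langle f(u),Bw\rangle$. Using \eqref{overlap} and $T^{\lambda X}-T=\lambda(T^X-T)$, we get
\[
\lambda\langle t'_\lambda|T^X-T|t\rangle=(t'_\lambda-t)\,\Delta_t(s'_\lambda)=-\lambda\,u(2u+n)\,\mathcal F_t(s'_\lambda;u).
\]
Divide by $\lambda$ and let $\lambda\to0$.
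\end{proof}

The form factors of $X$ at the boundary site follow. Indeed, Lemma \ref{L-S} and $XG_0=-G_0X=\eps X$ give
\begin{align*}
S^X(\xi_1)-S(\xi_1)&=\frac{\xi_1}{a+\eps\xi_1}\,X_1S(\xi_1)&&(n\text{ even}),\\
S^X(\xi_N)-S(\xi_N)&=\frac{-\xi_N}{b+\eps\xi_N}\,S(\xi_N)X_N&&(n\text{ odd}).
\end{align*}
Rescaling the $w_j$ rescales the $\theta^{(j)}$ inversely. The matrices $X$ obtained in this way span all linear maps from the $\eps$-eigenspace of $G_0$ to the opposite eigenspace.

\section{Conclusion}

For the open $gl_n$ chains in which $AB$ has simple spectrum, the spectral problem takes the same form as for twisted closed chains. One polynomial Wronskian equation describes the whole spectrum, in every rank and for all inhomogeneities. Its solutions determine the eigenvectors, their norms, the overlaps for rank one boundary quenches and a family of boundary form factors, through determinants of size linear in $N$.

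We have not treated boundary matrices for which $AB$ has repeated eigenvalues, nilpotent boundary matrices, or matrix elements of operators in the bulk. The trigonometric reflection algebras are also left open. There we expect $\alpha$ and $\beta$ to be replaced by the generators of the rank one double affine Hecke algebra.

\appendix

\section{Appendix: Homogeneous limit of the determinants}

Let $\xi=0$ and $ab\ne0$. Then $S(u)$ and $\kappa(u)$ are regular at $u=0$, where they equal one. By \eqref{odd}, an element $\delta\in\mathcal D$ is freely specified by the Taylor coefficients in
\[
\delta(-u)=\sum_{l<N}\delta_lu^l+O(u^N).
\]
Define $\Delta_t^0(z)$ as the determinant of the endomorphism of $E^N$ given by
\begin{equation}\label{endo0}
(\delta_l+y_l\theta_{n-1})_{0\le l<N}\longmapsto\big([u^{2l+1}]\,\Lambda_zf\big)_{0\le l<N},\qquad f=\delta-\sum_{l<N}y_lu^{2l+1}\pi .
\end{equation}
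Define $\mathcal F^0_t(z;u)$ by bordering it as in \eqref{border}: add $y\eta$ to $f$, and take $\langle\delta(u)+y\eta(u),Bw\rangle$ as the last component.

\begin{theorem}\label{Th-hom}
For $\xi=0$ and $ab\ne0$, put $|t\rangle=\Delta_t^0(S)\Omega$. Then statements i)--iii) of Theorem \ref{Th-SP}, formula \eqref{quench} and Theorem \ref{Th-FF} hold with the replacements
\[
\Delta_t\to\Delta_t^0,\quad\mathcal F_t\to\mathcal F_t^0,\quad|0\rangle\to\Omega,\quad s(x_i)\to1,\quad\mathcal C\to\big(2a^{1-\nu}(-b)^{\nu+1-n}\big)^N .
\]
In particular, for $t'$ simple and $\langle t'|\Omega\rangle=1$,
\begin{equation}\label{FF0}
\langle t'|X_1|t\rangle=-\frac{\mathcal F^0_t(s';0)}{b}\quad(n\text{ even}),\qquad
\langle t'|X_N|t\rangle=\frac{\mathcal F^0_t(s';0)}{a}\quad(n\text{ odd}).
\end{equation}
If $a,b$ are real and $A,B$ are Hermitian, the simplicity assumptions hold automatically, and \eqref{Weq} has exactly $n^N$ distinct solutions.
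\end{theorem}

\begin{proof}
Approximate the given solution by solutions with admissible $\xi\to0$. Let $z(u)$ be $S(u)$, $S^X(u)$, or a convergent family of their eigenvalues. In the first two cases the determinants below have commuting operator entries. In all cases $z(x_i)z(-x_i)=1$ and $z(x_i)\to1$.

Write $\mathcal V(x)=\prod_{i<j}(x_j-x_i)$. With $f$ as in \eqref{endo0}, we compute in two ways the determinant $d$ of the map
\[
(\delta_l+y_l\theta_{n-1})_l\longmapsto\big((\Lambda_zf)(x_i)\big)_i .
\]
First, $\kappa(u)\kappa(-u)=1$ gives
\[
(\Lambda_zf)(x_i)-(\Lambda_zf)(-x_i)=\big(1+z(x_i)^{-1}\kappa(x_i)^{-1}\big)(\Lambda_zf)(x_i).
\]
The matrix on the right tends to $2$. The left side is twice the odd part of $\Lambda_zf$ at $x_i$. Taking divided differences in the $x_i^2$, we find
\[
d=\mathcal V(x^2)^n\prod_ix_i^n\,\big(\Delta_t^0(z)+o(1)\big).
\]
Second, $(\Lambda_s\pi)(x_i)=0$ gives
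\[
(\Lambda_zf)(x_i)=(\Lambda_z\delta)(x_i)+\big(z(x_i)+s(x_i)\big)\sum_ly_lx_i^{2l+1}\,\pi(-x_i).
\]
The map $(\delta_l)_l\mapsto(\delta(-x_i))_i$ has determinant $\mathcal V(x)^{n-1}(1+o(1))$, and $\langle\pi(-x_i),w\rangle\to a$. Therefore
\[
d=\Delta_t(z)\,(2a)^N\,\mathcal V(x)^{n-1}\,\mathcal V(x^2)\prod_ix_i\,\big(1+o(1)\big).
\]
Comparing the two expressions, we obtain
\begin{equation}\label{lim}
\Delta_t^0(z)=\lim\ \frac{(2a)^N\,\Delta_t(z)}{\big(\prod_ix_i\prod_{i<j}(x_i+x_j)\big)^{n-1}} .
\end{equation}
The same operations on the first $nN$ rows and columns of the bordered matrices give the same relation between $\mathcal F_t^0$ and $\mathcal F_t$.

Now multiply \eqref{const}, \eqref{rank}, \eqref{same} and \eqref{FF} by the prefactor of $\Delta_t$ in \eqref{lim} and pass to the limit. We have $|0\rangle\to\Omega$, and the eigenco-vector of a simple eigenvalue depends continuously on $\xi$. The limits of the first three formulae give statements i)--iii) and \eqref{quench} exactly as before. The limit of the last gives Theorem \ref{Th-FF}. Differentiating it at $u=0$ and using \eqref{Ham} gives \eqref{FF0}.

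In the Hermitian case, $T(u)$ is Hermitian for real $u$, so the family is diagonalizable. The operator $\Delta_t^0(S)$ is a nonzero polynomial in the coefficients of $T(u)$, and it is annihilated by $T(u)-t(u)$. It is thus a nonzero multiple of the projector onto the eigenspace of $t$. Its rank is at most one, by the limit of \eqref{rank}. So $t$ is simple, and Theorem \ref{Th-Q} gives the number of solutions.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Che84} I.~V. Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theor. Math. Phys. \textbf{61} (1984) 977.

\bibitem{Skl88} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375.

\bibitem{FSW08} H.~Frahm, A.~Seel and T.~Wirth, \emph{Separation of variables in the open XXX chain}, Nucl. Phys. B \textbf{802} (2008) 351.

\bibitem{CYSW13} J.~Cao, W.-L. Yang, K.~Shi and Y.~Wang, \emph{Off-diagonal Bethe ansatz solution of the XXX spin chain with arbitrary boundary conditions}, Nucl. Phys. B \textbf{875} (2013) 152.

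\bibitem{Nic12} G.~Niccoli, \emph{Non-diagonal open spin-1/2 XXZ quantum chains by separation of variables: complete spectrum and matrix elements of some quasi-local operators}, J. Stat. Mech. (2012) P10025.

\bibitem{KMN14} N.~Kitanine, J.~M. Maillet and G.~Niccoli, \emph{Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from separation of variables}, J. Stat. Mech. (2014) P05015.

\bibitem{KMNT17} N.~Kitanine, J.~M. Maillet, G.~Niccoli and V.~Terras, \emph{The open XXX spin chain in the SoV framework: scalar product of separate states}, J. Phys. A \textbf{50} (2017) 224001.

\bibitem{BBR26} T.~Bargheer, T.~Batmunkh and P.~Ryan, \emph{Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries}, arXiv:2610.27062.

\bibitem{Nep20b} R.~I. Nepomechie, \emph{Wronskian-type formula for inhomogeneous TQ-equations}, arXiv:2005.08326.

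\bibitem{RQ25} \emph{Rational $Q$-systems for integrable spin chains without $U(1)$ symmetry}, arXiv:2512.01551.

\bibitem{LP14} A.~Lazarescu and V.~Pasquier, \emph{Bethe Ansatz and Q-operator for the open ASEP}, J. Phys. A \textbf{47} (2014) 295202.

\bibitem{CYSW14} J.~Cao, W.-L. Yang, K.~Shi and Y.~Wang, \emph{Nested off-diagonal Bethe ansatz and exact solutions of the $su(n)$ spin chain with generic integrable boundaries}, JHEP \textbf{04} (2014) 143.

\bibitem{Sun17} P.~Sun et al., \emph{Bethe states of the trigonometric $SU(3)$ spin chain with generic open boundaries}, arXiv:1712.08525.

\bibitem{MN19} J.~M. Maillet and G.~Niccoli, \emph{On separation of variables for reflection algebras}, J. Stat. Mech. (2019) 094020.

\bibitem{PS99} G.~P. Pronko and Yu.~G. Stroganov, \emph{Bethe equations ``on the wrong side of the equator''}, J. Phys. A \textbf{32} (1999) 2333.

\bibitem{MTV09} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun. Math. Phys. \textbf{288} (2009) 1.

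\bibitem{MTV14} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Spaces of quasi-exponentials and representations of the Yangian $Y(gl_N)$}, Transform. Groups \textbf{19} (2014) 861.

\bibitem{CLV22} D.~Chernyak, S.~Leurent and D.~Volin, \emph{Completeness of Wronskian Bethe equations for rational $gl_{m|n}$ spin chains}, arXiv:2004.02865.

\bibitem{Nep20a} R.~I. Nepomechie, \emph{Q-systems with boundary parameters}, arXiv:1912.12702.

\bibitem{FS15} R.~Frassek and I.~M. Sz\'ecs\'enyi, \emph{Q-operators for the open Heisenberg spin chain}, arXiv:1509.04867.

\bibitem{KSS25} P.~Koroteev, M.~Shim and R.~Singh, \emph{$q$-Opers and Bethe Ansatz for open spin chains I}, arXiv:2512.23174.

\bibitem{CGL19} A.~Cavagli\`a, N.~Gromov and F.~Levkovich-Maslyuk, \emph{Separation of variables and scalar products at any rank}, arXiv:1907.03788.

\bibitem{MNV20} J.~M. Maillet, G.~Niccoli and L.~Vignoli, \emph{On scalar products in higher rank quantum separation of variables}, arXiv:2003.04281.

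\bibitem{GLR21} N.~Gromov, F.~Levkovich-Maslyuk and P.~Ryan, \emph{Determinant form of correlators in high rank integrable spin chains via separation of variables}, arXiv:2011.08229.

\bibitem{GPR22} N.~Gromov, N.~Primi and P.~Ryan, \emph{Form-factors and complete basis of observables via separation of variables for higher rank spin chains}, JHEP \textbf{11} (2022) 039.

\bibitem{MN18} J.~M. Maillet and G.~Niccoli, \emph{On quantum separation of variables}, J. Math. Phys. \textbf{59} (2018) 091417.

\bibitem{Che05} I.~Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.

\bibitem{SS75} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975) 174.

\bibitem{RV19} P.~Ryan and D.~Volin, \emph{Separated variables and wave functions for rational $gl(N)$ spin chains in the companion twist frame}, arXiv:1810.10996.

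\bibitem{MezN91} L.~Mezincescu and R.~I. Nepomechie, \emph{Integrable open spin chains with nonsymmetric R-matrices}, J. Phys. A \textbf{24} (1991) L17.

\bibitem{Che92} I.~Cherednik, \emph{Quantum Knizhnik--Zamolodchikov equations and affine root systems}, Commun. Math. Phys. \textbf{150} (1992) 109.

\end{thebibliography}}
\end{document}
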